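\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\PM}{\mathscr P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rD}{\mathrm D}
\newcommand{\ee}{\mathrm e}
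\newcommand{\eps}{\varepsilon}
\newcommand{\weaks}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{Large-volume limits of complex-balanced reaction systems:\\
uniformity in time and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maas and Mielke proved that, under detailed balance, well-prepared solutions of the chemical master equation and their free energies converge at each fixed time to those of the Liouville equation as the volume $V$ grows. We extend this to all complex-balanced networks and to data that need not be well-prepared, and we characterize the limit data for which the convergence is uniform on $[0,\infty)$. For compactly supported data from which all species can be produced we obtain the optimal rates, $V^{-1/2}$ in Wasserstein distance and $V^{-1}\log V$ for the free energy, with constants independent of time. We also compare the master equation with Poisson mixtures transported by the Liouville equation, in relative entropy and in total variation, again uniformly in time. The reactions may be of any order, and boundary equilibria and unbounded stoichiometric classes are allowed.
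\end{abstract}

\section{Introduction}

We consider species $X_1,\dots,X_I$ that are well mixed in a volume $V$ and take part in $R\ge1$ reactions
\[
 \alpha^r_1X_1+\dots+\alpha^r_IX_I\ \xrightarrow{\ k^r\ }\ \beta^r_1X_1+\dots+\beta^r_IX_I,\qquad r=1,\dots,R .
\]
Here $k^r>0$, $\alpha^r,\beta^r\in\cN:=\mathbb N_0^I$, and $\gamma^r:=\beta^r-\alpha^r\ne0$. A reversible reaction counts as two reactions. On the macroscopic level the concentrations $c\in\bC:=[0,\infty)^I$ obey the \emph{\bfseries reaction-rate equation}
\begin{equation}\tag{RRE}\label{RRE}
 \dot c=F(c):=\sum_r b_r(c)\gamma^r,\qquad b_r(c):=k^rc^{\alpha^r},
\end{equation}
whose flow we denote by $\Phi_t$. On the microscopic level the particle numbers form a Markov chain $N(t)\in\cN$ that jumps from $n$ to $n+\gamma^r$ with rate $k^rV^{1-|\alpha^r|_1}n^{\underline{\alpha^r}}$. The falling factorial $n^{\underline\alpha}$ equals $n!/(n-\alpha)!$ for $n\ge\alpha$ and $0$ otherwise. The law $u(t)\in\PM(\cN)$ of $N(t)$ solves the \emph{\bfseries chemical master equation}
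\begin{equation}\tag{CME}\label{CME}
 \dot u=\cB_Vu .
\end{equation}
Its macroscopic counterpart is the \emph{\bfseries Liouville equation} on $\PM(\bC)$,
\begin{equation}\tag{Lio}\label{Lio}
 \partial_t\varrho+\operatorname{div}(\varrho F)=0,\qquad\text{with solution }\varrho(t)=\Phi_t^\#\varrho^0 .
\end{equation}
The embedding $\iota_V:\PM(\cN)\to\PM(\bC)$ spreads the mass $u_n$ evenly over the cube $V^{-1}(n+[0,1)^I)$. In the other direction, $\varkappa_V\varrho\in\PM(\cN)$ lists the $\varrho$-masses of these cubes.

A point $m\in\bC^\circ:=(0,\infty)^I$ is called \emph{complex balanced} if
\begin{equation}\tag{CB}\label{CB}
 \sum_r b_r(m)\big(g(\beta^r)-g(\alpha^r)\big)=0\qquad\text{for all }g:\cN\to\mathbb R .
\end{equation}
Our standing assumption is that such a point $c_*$ exists. This is weaker than detailed balance and does not require the reactions to be reversible. Let $H$ denote relative entropy, $\phi(a|b):=a\log(a/b)-a+b$, and
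\[
 E(x|c):=\sum_i\phi(x_i|c_i),\qquad \Pi^V_c(n):=\ee^{-V|c|_1}\frac{(Vc)^n}{n!}.
\]
The free energies of the three models are
\[
 E(c):=E(c|c_*),\qquad \cE_V(u):=\frac1VH(u|\Pi^V_{c_*}),\qquad \bE(\varrho):=\int E\dd\varrho .
\]
Complex balance is exactly the condition under which $\cE_V$ is a Liapunov functional for \eqref{CME}, see Section~\ref{su:stat}.

Our starting point is the convergence theorem of Maas and Mielke \cite[Sect.~4.6]{MaM20}. It assumes detailed balance and \emph{well-prepared} data, that is, $\iota_Vu^V(0)\weaks\varrho^0$ and $\cE_V(u^V(0))\to\bE(\varrho^0)$. Its conclusion is that $\iota_Vu^V(t)\weaks\varrho(t)$ and $\cE_V(u^V(t))\to\bE(\varrho(t))$ for each fixed $t$, together with an energy identity for the limit. The proof uses the gradient structure and compactness, and it provides neither a rate nor control of large times.

\subsection*{Large-volume limits on the whole time axis}

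Let $\bG$ be the set of concentrations whose trajectory converges to the minimizer of $E$ in their stoichiometric class. It contains the set $\bC^+$ of concentrations from which all species can be produced, and hence $\bC^\circ$. Theorem~\ref{th:conv} shows that if $\iota_Vu^V(0)\weaks\varrho^0$ and $\varrho^0(\bG)=1$, then the weak convergence is uniform in $t\in[0,\infty)$, and for $\bE(\varrho^0)<\infty$ we have
\[
 \limsup_{V\to\infty}\ \sup_{t\ge0}\big|\cE_V(u^V(t))-\bE(\varrho(t))\big|=\limsup_{V\to\infty}\big|\cE_V(u^V(0))-\bE(\varrho^0)\big| .
\]
The condition $\varrho^0(\bG)=1$ is also necessary for uniform convergence of all well-prepared solutions. On bounded time intervals it is not needed, so the theorem of \cite{MaM20} is a special case.

Theorem~\ref{th:rate} gives error bounds for arbitrary $u(0)$ when $\varrho^0$ has compact support in $\bC^+$. For $u(0)=\varkappa_V\varrho^0$ and $1\le p<\infty$ they read
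\[
 \sup_{t\ge0}W_p\big(\iota_Vu(t),\varrho(t)\big)\le\frac{C}{\sqrt V},\qquad
 \sup_{t\ge0}\big|\cE_V(u(t))-\bE(\varrho(t))\big|\le C\,\frac{\log V}V .
\]
Both rates are optimal for every complex-balanced network.

Stronger topologies become accessible if we compare $u(t)$ with the Poisson mixture $\Pi^V_\varrho:=\int\Pi^V_c\varrho(\mathrm dc)$. For $\varrho^0$ with compact support in $\bC^\circ$, Theorem~\ref{th:entropy} states that
\[
 \sup_{t\ge0}H\big(u(t)\,\big|\,\Pi^V_{\varrho(t)}\big)\le C\Big(1+H\big(u(0)\,\big|\,\Pi^V_{\varrho^0}\big)\Big)
\]
with $C$ independent of $V$ and $u(0)$. For every absolutely continuous $\varrho^0$ and data converging in $\mathrm L^1$, Theorem~\ref{th:TV} gives $\sup_{t\ge0}\|u^V(t)-\Pi^V_{\varrho(t)}\|_{\ell^1}\to0$. Section~\ref{s:sharp} shows by examples that these statements are sharp.

\subsection*{Earlier work and methods}

The law of large numbers and the central limit theorem on bounded time intervals are due to Kurtz \cite{Kur71,Kur72}. In particular, weak convergence on such intervals is not new. For complex-balanced networks, the limit of the stationary potential was found in \cite{ACGW15}, and the limit of the free energy was derived from a large-deviation ansatz in \cite{GeQ16}. Errors of order $1/V$ for expectations, up to infinite time, are known for mean-field chains with a single, exponentially stable global attractor \cite{Gas17,CoH25}. Concentration and cutoff inside the basin of a stable equilibrium are studied in \cite{BBL25}. In our setting the rates grow polynomially on an unbounded state space, the equilibria may form a continuum, and further equilibria may lie on $\partial\bC$. We combine a local Liapunov argument of the usual kind with bounds derived from the invariant Poisson measures \cite{ACK10,ACKK18}. No gradient structure is used.

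The inclusion $\bC^\circ\subset\bG$ is the global attractor conjecture. We quote it from the recent preprints \cite{Ope26,Cra26}. It is not used on bounded time intervals, nor for the sufficiency of $\varrho^0(\bG)=1$. Since it enters through a compactness argument, our constants on $[0,\infty)$ are not explicit.

Theorem~\ref{th:entropy} rests on Yau's relative entropy method \cite{Yau91}. The closest earlier estimate is that of Lim, Lu, and Nolen \cite{LLN20}, who treat diffusing particles with two reactants and two products per reaction, with time-dependent constants. To handle arbitrary orders we cut off the linear part of the relative entropy, an idea introduced by Fischer \cite{Fis17} for reaction-diffusion equations. Uniformity in time comes from the fact that the remaining error is proportional to the distance of the macroscopic state from complex balance. Theorem~\ref{th:TV} uses the Poisson representation of Gardiner and Chaturvedi \cite{GaC77}. The exceptional situations in which a Poisson law stays exactly Poisson are characterized in \cite{ASY20}.

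\bigskip\noindent{\itshape\bfseries Notational conventions.}
Always $V\ge2$ and $\eps_V:=V^{-1}\log V$. We write $Y(t):=N(t)/V\in\cN_V:=V^{-1}\cN$, use $\E_x,\Pb_x$ for the chain with $Y(0)=x$, and let $\|\cdot\|_p$ be the norm in $\mathrm L^p(\Pb)$. Further, $\nu:=\max_r\{2,|\alpha^r|_1,|\beta^r|_1\}$ and $\one:=(1,\dots,1)$. Quotients, logarithms, and integer parts of vectors are taken componentwise. Constants $C$ may depend on the network, on $c_*$, on the exponent $p$, and on the given compact set and time interval. They do not depend on $V$, $t$, or the initial data.

\section{Reaction-rate equations}

\subsection{Complex balance and entropy decay}\label{su:CB}

The facts in this subsection are classical, cf.\ \cite{HoJ72}. For $x\in\bC$ and $c\in\bC^\circ$ we have
\begin{gather}
 \frac{|x-c|^2}{2(|x|+|c|)}\le E(x|c)\le\sum_i\frac{(x_i-c_i)^2}{c_i},\label{eq:Ebounds}\\
 E(x)=E(c)+\nabla E(c)\cdot(x-c)+E(x|c),\qquad\nabla E(c)=\log(c/c_*).\label{eq:three}
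\end{gather}
Let $\bS:=\operatorname{span}\{\gamma^1,\dots,\gamma^R\}$ and $\bI(c):=(c+\bS)\cap\bC$. The function $E$ is continuous, strictly convex, and comparable to $|c|\log|c|$ at infinity. Hence it has a unique minimizer $\mm(c)$ in $\bI(c)$.

For $c\in\bC^\circ$ the point $m=\mm(c)$ is positive, depends smoothly on $c$, and satisfies $\log(m/c_*)\in\bS^\perp$. Thus $E=E(m)+E(\cdot|m)$ on $\bI(c)$. Moreover $(m/c_*)^{\alpha^r}=(m/c_*)^{\beta^r}$, so \eqref{CB} at $c_*$, applied to $y\mapsto g(y)(m/c_*)^y$, shows that $m$ is complex balanced as well.

If $\gamma^r_i<0$, then $b_r(c)\le Cc_i$ on bounded sets. Bounded solutions in $\bC$ therefore satisfy
\begin{equation}\label{eq:pos}
 \dot c_i\ge\sum_{r:\,\gamma^r_i>0}b_r(c)-Cc_i ,
\end{equation}
and positive solutions stay positive. Along them, \eqref{CB} with $g(y)=(c/c_*)^y$ gives
\begin{equation}\label{eq:diss}
 \frac{\mathrm d}{\mathrm dt}E(c)=-D(c),\qquad D(c):=\sum_rb_r(c_*)\,\phi\big((c/c_*)^{\alpha^r}\big|(c/c_*)^{\beta^r}\big)\ge0 .
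\end{equation}
By continuous dependence, all solutions starting in $\bC$ are global and $E$ is nonincreasing along them. In particular, $|\Phi_t(c)|\le C(1+|c|)$.

Now let $c\in\bC$ be arbitrary. By \eqref{eq:pos} and analyticity in $t$, the support $A(c)\subset\{1,\dots,I\}$ of $\Phi_t(c)$ is the same for all $t>0$ and contains the support of $c$. If $\alpha^r$ is supported in $A(c)$, then so is $\beta^r$, again by \eqref{eq:pos}. The converse follows from \eqref{CB} with $g$ the indicator of the vectors supported in $A(c)$. Thus the reactions supported in $A(c)$ form a complex-balanced \emph{subnetwork}, for which $\Phi_t(c)$, $t>0$, is a positive solution. With $\phi(0|0)=0$, identity \eqref{eq:diss} therefore holds for $t>0$ along every solution.

\subsection{Long-time behavior}

We set
\[
 \bG:=\{c\in\bC:\Phi_t(c)\to\mm(c)\text{ as }t\to\infty\},\qquad \bC^+:=\{c\in\bC:\Phi_1(c)\in\bC^\circ\}.
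\]
Since the minimizer is unique, $c\in\bG$ if and only if $\inf_tE(\Phi_t(c))=E(\mm(c))$. Both sides are semicontinuous in $c$, so $\bG$ is a Borel set. The set $\bC^+$ is relatively open in $\bC$.

\begin{theorem}[Global attractor theorem; {\cite[Thm.~1.1, Rem.~3.5]{Ope26}, \cite[Thm.~D]{Cra26}}]\label{th:GAC}
If the network has a complex-balanced point, then $\Phi_t(c)\to\mm(c)$ for every $c\in\bC^\circ$. Hence $\bC^\circ\subset\bC^+\subset\bG$.
\end{theorem}

We call a pair $(K,J)$ \emph{admissible} if $K\subset\bC$ is compact and either $J=[0,T]$, or $J=[0,\infty)$ and $K\subset\bC^+$. For small $\delta_0>0$ the closed $\delta_0$-neighborhood $K'$ of $K$ in $\bC$ then gives an admissible pair $(K',J)$.

\begin{lemma}[Stability of the flow]\label{le:flow}
Let $(K,J)$ be admissible, $c_0\in K$, and $c(t)=\Phi_t(c_0)$. Put $m=\mm(c_0)$ if $J$ is unbounded and $m=c_*$ otherwise, and let $\langle z,z'\rangle_m:=\sum_iz_iz_i'/m_i$. There are $\lambda,C>0$ and a compact set $K_1\subset\bC^\circ$ containing $m$, all independent of $c_0$, such that for $s\le t$ in $J$:
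\begin{itemize}
\item[(a)] If $J$ is unbounded, then $|c(t)-m|\le C\ee^{-\lambda t}$, and $c(t)\in K_1$ for $t\ge1$. If also $K\subset\bC^\circ$, then $c(t)\in K_1$ for all $t\ge0$.
\item[(b)] $\langle z,\rD F(c(t))z\rangle_m\le(C\ee^{-\lambda t}-\lambda)|z|_m^2$ for $z\in\bS$.
\item[(c)] The propagator of $\dot z=\rD F(c(t))z$ satisfies $|U(t,s)|\le C$, and $|U(t,s)z|\le C\ee^{-\lambda(t-s)}|z|$ for $z\in\bS$.
\item[(d)] $|\Phi_t(x)-c(t)|\le C|x-c_0|$ for all $x\in\bC$.
\end{itemize}
\end{lemma}

\begin{proof}
For bounded $J$, (b) and (c) hold trivially with $\lambda=1$. So let $J=[0,\infty)$.

(a) Replacing $K$ by $\Phi_1(K)$ if necessary, we may assume $K\subset\bC^\circ$. By Theorem~\ref{th:GAC}, for each $c_0\in K$ there is a time $t$ with $E(\Phi_t(c_0)|\mm(c_0))<\frac12\min_i\mm_i(c_0)$. This inequality persists for nearby initial values and at all later times. As $\phi(0|m_i)=m_i$, it bounds each $c_i(t)/m_i$ from below by a universal positive constant. A finite covering of $K$ now yields $K_1$.

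For $c,m\in K_1$ with $m=\mm(c)$, let $\zeta$ be the orthogonal projection of $\log(c/m)$ onto $\bS$. Then $|\zeta|^2\le C\sum_r(\gamma^r\cdot\zeta)^2\le CD(c)$, and
\[
 |c-m|^2\le C\log(c/m)\cdot(c-m)\le C|\zeta|\,|c-m| .
\]
Hence $E(c|m)\le CD(c)$, and \eqref{eq:diss} and \eqref{eq:Ebounds} give exponential decay.

(b), (c) For $z\in\mathbb R^I$, \eqref{CB} at $m$ with $g(y)=(y\cdot z/m)^2$ gives
\[
 \langle z,\rD F(m)z\rangle_m=\sum_rb_r(m)(\alpha^r\cdot z/m)(\gamma^r\cdot z/m)=-\frac12\sum_rb_r(m)(\gamma^r\cdot z/m)^2 .
\]
This is nonpositive. It is negative for $0\ne z\in\bS$, because $z\cdot z/m>0$ excludes $z/m\in\bS^\perp$. Together with (a), and after decreasing $\lambda$, we obtain (b) as well as the bound $C\ee^{-\lambda t}|z|^2_m$ for arbitrary $z$. Since $\rD F$ maps into $\bS$, Gronwall's lemma gives (c).

(d) In both cases, (c) for $(K',J)$ bounds $\rD\Phi_t$ on $K'$. This settles $|x-c_0|\le\delta_0$. Otherwise we use $|\Phi_t(x)|\le C(1+|x|)$.
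\end{proof}

\section{The chemical master equation}

\subsection{Poisson distributions}\label{su:stat}

For $x\in\cN_V$ we write the jump rates as $Vb^V_r(x)$, where $b_r^V(x):=k^rV^{-|\alpha^r|_1}(Vx)^{\underline{\alpha^r}}$. For $c$ in a bounded subset of $\bC$,
\begin{equation}\label{eq:taylor}
 \big|b^V_r(x)-b_r(c)-\nabla b_r(c)\cdot(x-c)\big|\le C\big(V^{-1}+|x-c|^2+|x-c|^\nu\big).
\end{equation}
The identity $n^{\underline y}\,\Pi^V_c(n)=(Vc)^y\,\Pi^V_c(n-y)$, with $\Pi^V_c=0$ outside $\cN$, gives
\begin{equation}\label{eq:BPi}
 \cB_V\Pi^V_c=V\sum_rb_r(c)\big(\Pi^V_c(\cdot-\beta^r)-\Pi^V_c(\cdot-\alpha^r)\big).
\end{equation}
Distinct shifts of $\Pi^V_c$ are linearly independent. So for $c\in\bC^\circ$, the right-hand side vanishes if and only if $c$ is complex balanced. In particular, \eqref{CB} at $c_*$ is necessary for $\cE_V$ to be nonincreasing along all solutions.

We use two known results. Under our standing assumption the chain is non-explosive from every initial state \cite{ACKK18}, and $\Pi^V_m$ is invariant for every complex-balanced $m$ \cite{ACK10}. Hence \eqref{CME} defines a strongly continuous Markov semigroup on $\ell^1(\cN)$, along which $\cE_V$ is nonincreasing.

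Put $\sigma(n):=\sum_i\log(n_i!\,\ee^{n_i}/n_i^{n_i})$. Then, with Stirling's formula for the bounds,
\begin{equation}\label{eq:stirling}
 \Pi^V_c(n)=\ee^{-VE(n/V|c)-\sigma(n)},\qquad 0\le\sigma(n)-\frac12\sum_i\log(1+n_i)\le I .
\end{equation}

\begin{lemma}[Comparison of entropies]\label{le:poisson}
Let $c\in\bC^\circ$, let $N$ have law $u$, and let $Y=N/V$.
\begin{itemize}
\item[(a)] $\sum_n\Pi^V_c(n)\,\ee^{VE(n/V|c)/2}\le3^I$ and $V\,\E E(Y|c)\le2H(u|\Pi^V_c)+2I\log3$.
\item[(b)] If $\E|Y|<\infty$, then $|\cE_V(u)-\E E(Y)|\le\frac IV\big(1+\log(1+V\E|Y|)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a Poisson variable $M$ with mean $\mu$, Chernoff's bounds give $\Pb(\phi(M|\mu)\ge a)\le2\ee^{-a}$. Hence $\E\,\ee^{\phi(M|\mu)/2}\le3$. This proves the first estimate in (a), and the second follows from the variational formula for $H$. By \eqref{eq:stirling},
\begin{equation}\label{eq:split}
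 V\big(\cE_V(u)-\E E(Y)\big)=\E\sigma(N)-\mathsf S(u),\qquad\mathsf S(u):=-\sum_nu_n\log u_n .
\end{equation}
Both terms on the right lie between $0$ and $\sum_i(1+\log(1+\E N_i))$. For the first this is Jensen's inequality. For the second it holds because products of geometric laws maximize $\mathsf S$ at given means.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}[Bounds for all times]\label{le:apriori}
For $x\in\cN_V$, $t\ge0$, $p\ge1$, and every complex-balanced $m$,
\begin{align}
 \E_x\,\ee^{VE(Y(t)|m)/2}&\le3^I\,\ee^{VE(x|m)+\sigma(Vx)},\label{eq:exp}\\
 \E_x|Y(t)|^p&\le C(1+|x|)^p,\label{eq:mom}\\
 \E_xE(Y(t))&\le E(x)+C\eps_V(1+E(x)).\label{eq:mono}
\end{align}
\end{lemma}

\begin{proof}
Invariance of $\Pi^V_m$ implies $\Pb_x(N(t)=n)\le\Pi^V_m(n)/\Pi^V_m(Vx)$. So \eqref{eq:exp} follows from \eqref{eq:stirling} and Lemma~\ref{le:poisson}(a).

We have $\sigma(Vx)\le IV(1+|x|)$, and $E$ is comparable to $|x|\log|x|$ at infinity. Hence there is $C_0$ such that $E(x')\ge2E(x)+2\sigma(Vx)/V+2|x'|$ whenever $|x'|\ge C_0(1+|x|)$. Then \eqref{eq:exp} with $m=c_*$ gives $\Pb_x(|Y(t)|\ge L)\le3^I\ee^{-VL}$ for $L\ge C_0(1+|x|)$, which proves \eqref{eq:mom}.

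Finally, \eqref{eq:mono} follows from the monotonicity of $\cE_V$ by applying Lemma~\ref{le:poisson}(b) at the times $0$ and $t$.
\end{proof}

If all moments of $Y(0)$ are finite, then \eqref{eq:mom} justifies Dynkin's formula for test functions that are polynomial in $x$.

\section{From the master equation to the Liouville equation}

We first follow a single macroscopic trajectory and then superpose.

\subsection{Fluctuations around a trajectory}

\begin{proposition}[Strong and weak error]\label{pr:fluct}
Let $(K,J)$ be admissible, $c_0\in K$, and $Z(t):=Y(t)-\Phi_t(c_0)$. For all $t\in J$ and $1\le p<\infty$,
\begin{equation}\label{eq:strong}
 \|Z(t)\|_p\le C\big(\|Z(0)\|_p+V^{-1/2}\big).
\end{equation}
If all moments of $Y(0)$ are finite, then also
\begin{equation}\label{eq:weak}
 |\E Z(t)|\le C\big(|\E Z(0)|+\|Z(0)\|_2^2+\|Z(0)\|_\nu^\nu+V^{-1}\big).
\end{equation}
\end{proposition}

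\begin{proof}
We use the notation of Lemma~\ref{le:flow}. In Steps 1--3 we assume $Y(0)=c_0\in K\cap\cN_V$, so that $Z(t)\in\bS$, and we take $p\in\mathbb N$.

\step{Step 1: A local Liapunov function.}
Let $q(z):=V^{-1}+|z|_m^2$ and $g:=q^p$. With $x=c(t)+z$, the generator of $Z$ acts by
\[
 \cL g(z)=V\sum_rb^V_r(x)\big(g(z+\gamma^r/V)-g(z)\big)-F(c(t))\cdot\nabla g(z).
\]
On the segments from $z$ to $z+\gamma^r/V$ we have $|\rD^2g|\le Cq(z)^{p-1}$. Thus \eqref{eq:taylor} gives, for $|z|\le1$,
\[
 \cL g\le2p\,q^{p-1}\big(\langle z,\rD F(c(t))z\rangle_m+C_0|z|^3\big)+CV^{-1}q^{p-1},
\]
where $C_0$ does not depend on $p$. Choose $\delta\in(0,1]$ such that $C_0|z|^3\le\frac\lambda2|z|_m^2$ for $|z|\le\delta$. Lemma~\ref{le:flow}(b) and Young's inequality yield
\begin{equation}\label{eq:drift}
 \cL g\le\big(C\ee^{-\lambda t}-\tfrac\lambda2\big)g+CV^{-p}\qquad\text{for }z\in\bS,\ |z|\le\delta .
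\end{equation}
For arbitrary $z$ we have $|\cL g|+g\le C(1+|x|)^{2p+\nu}$.

\step{Step 2: Large fluctuations are rare.}
We claim that, for every $p$,
\begin{equation}\label{eq:rare}
 \Pb(|Z(t)|>\delta)\le CV^{-p}\qquad\text{for all }t\in J .
\end{equation}
Fix $\delta'\in(0,\delta/2]$ and $T\in J$, and let $\tau:=\inf\{t:|Z(t)|>\delta'\}$. By \eqref{eq:drift}, Dynkin's formula, and Gronwall's lemma, $\E g(Z(T\wedge\tau))\le C_TV^{-p}$. Hence $\Pb(\tau\le T)\le C_{T,\delta'}V^{-p}$. This proves \eqref{eq:rare} on $[0,T]$.

If $J$ is unbounded, we make the following choices, uniformly in $c_0$. Take $a>0$ such that $E(x|m)\ge4a$ for $|x-m|\ge\delta/2$. Take $\delta'$ such that $E(x|m)\le a$ for $|x-m|\le2\delta'$. Take $T$ such that $|c(t)-m|\le\delta'$ for $t\ge T$. On $\{\tau>T\}$ we then have $E(Y(T)|m)\le a$, while $|Z(t)|>\delta$ implies $E(Y(t)|m)\ge4a$ for $t\ge T$. The Markov property at time $T$ and \eqref{eq:exp} give
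\[
 \Pb(\tau>T,\ |Z(t)|>\delta)\le CV^{I/2}\ee^{-aV}\qquad\text{for all }t\ge T,
\]
and \eqref{eq:rare} follows.

\step{Step 3: Moments.}
By \eqref{eq:mom}, \eqref{eq:rare} for $2p$, and the Cauchy--Schwarz inequality, the event $\{|Z(t)|>\delta\}$ contributes at most $CV^{-p}$ to the expectations of $|\cL g|$ and $g$. Therefore
\[
 \frac{\mathrm d}{\mathrm dt}\E g(Z)\le\big(C\ee^{-\lambda t}-\tfrac\lambda2\big)\E g(Z)+CV^{-p},\qquad g(Z(0))=V^{-p}.
\]
Hence $\E g(Z(t))\le CV^{-p}$ on $J$.

\step{Step 4: General initial data.}
We condition on $Y(0)=x$. If $|x-c_0|\le\delta_0$, we apply Step 3 for $(K',J)$ to the trajectory starting at $x$ and use Lemma~\ref{le:flow}(d). Otherwise we use \eqref{eq:mom}. In both cases $\E_x|Z(t)|^p\le C(|x-c_0|^p+V^{-p/2})$, which proves \eqref{eq:strong}.

\step{Step 5: The mean.}
We have $\frac{\mathrm d}{\mathrm dt}\E Z=\rD F(c)\,\E Z+e$ with
\[
 e:=\sum_r\gamma^r\,\E\big[b^V_r(Y)-b_r(c)-\nabla b_r(c)\cdot Z\big]\in\bS .
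\]
By \eqref{eq:taylor} and \eqref{eq:strong}, $|e(t)|\le C(\|Z(0)\|_2^2+\|Z(0)\|_\nu^\nu+V^{-1})$. Duhamel's formula and Lemma~\ref{le:flow}(c) give \eqref{eq:weak}.
\end{proof}

\subsection{The energy along a trajectory}

Since $E$ is not Lipschitz at $\partial\bC$, we need a finer variance bound for species of small concentration.

\begin{proposition}[Energy error]\label{pr:energy}
Let $(K,J)$ be admissible. For $x\in K\cap\cN_V$ and $t\in J$,
\[
 \big|\E_xE(Y(t))-E(\Phi_t(x))\big|\le C\eps_V .
\]
\end{proposition}

\begin{proof}
Let $\eta:=1/V$, $c(t):=\Phi_t(x)$, $\tilde c:=c+\eta\one$, and $Z:=Y-c$. We claim that
\begin{equation}\label{eq:var}
 \|Z_i(t)\|_2^2\le C\eta\,\tilde c_i(t)\qquad\text{for all }i\text{ and }t\in J .
\end{equation}
For unbounded $J$ and $t\ge1$ this follows from \eqref{eq:strong} and Lemma~\ref{le:flow}(a). So we may assume that $J$ is bounded.

By \eqref{eq:pos}, $c_i(s)\le Cc_i(t)$ for $s\le t$, and $\int_0^tb_r(c)\dd s\le Cc_i(t)$ if $\gamma^r_i>0$. As $b_r(c)\le Cc_i$ for $\gamma^r_i<0$, we obtain
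\begin{equation}\label{eq:flux}
 \int_0^t\big(b_r(c(s))+\eta\big)\dd s\le C\tilde c_i(t)\qquad\text{whenever }\gamma^r_i\ne0 .
\end{equation}
Write $Z_i(t)=M_i(t)+\sum_r\gamma^r_i\int_0^t(b^V_r(Y)-b_r(c))\dd s$ with a martingale $M_i$. By \eqref{eq:taylor} and Proposition~\ref{pr:fluct}, $\E b_r^V(Y)\le b_r(c)+C\eta$. Thus
\[
 \E M_i(t)^2=\eta\sum_r(\gamma^r_i)^2\int_0^t\E b^V_r(Y)\dd s\le C\eta\,\tilde c_i(t).
\]
Let $\vartheta(s):=\max_j\|Z_j(s)\|_2\,\tilde c_j(s)^{-1/2}$. Since $\partial_jb_r(c)$ is bounded and $c_j\partial_jb_r(c)=\alpha^r_jb_r(c)$, we have $(\partial_jb_r(c))^2\,\tilde c_j\le C(b_r(c)+\eta)$. So \eqref{eq:taylor} and \eqref{eq:strong} give
\[
 \|b^V_r(Y)-b_r(c)\|_2\le C\big(b_r(c)+\eta\big)^{1/2}\big(\vartheta+\eta^{1/2}\big).
\]
The Cauchy--Schwarz inequality in time and \eqref{eq:flux} now yield $\vartheta(t)^2\le C\eta+C\int_0^t\vartheta^2\dd s$. Gronwall's lemma proves \eqref{eq:var}.

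With $\tilde Y:=Y+\eta\one$, identity \eqref{eq:three} gives
\[
 \E E(\tilde Y)-E(\tilde c)=\nabla E(\tilde c)\cdot\E Z+\E E(\tilde Y|\tilde c).
\]
The first term is $O(\eps_V)$ by \eqref{eq:weak} and $|\nabla E(\tilde c)|\le C\log V$. The second is $O(\eta)$ by \eqref{eq:Ebounds} and \eqref{eq:var}. It remains to use \eqref{eq:mom} and the bound $|E(x'+\eta\one)-E(x')|\le C\eps_V(1+|x'|)$, valid for all $x'\in\bC$.
\end{proof}

\subsection{Convergence of solutions}

\begin{theorem}[Uniform convergence of CME to Liouville]\label{th:conv}
Let $u^V$ solve \eqref{CME} with $\iota_Vu^V(0)\weaks\varrho^0$ in $\PM(\bC)$, and let $\varrho(t)=\Phi_t^\#\varrho^0$. Assume one of the following:
\begin{itemize}
\item[(i)] $J=[0,T]$;
\item[(ii)] $J=[0,\infty)$ and $\varrho^0(\bG)=1$;
\item[(iii)] $J=[0,\infty)$ and $u^V(0)=\varkappa_V\varrho^0$.
\end{itemize}
Then, for every $f\in\mathrm C_{\mathrm b}(\bC)$,
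\begin{equation}\label{eq:unifweak}
 \lim_{V\to\infty}\ \sup_{t\in J}\Big|\int f\dd\iota_Vu^V(t)-\int f\dd\varrho(t)\Big|=0 .
\end{equation}
If $\bE(\varrho^0)<\infty$, then moreover
\begin{gather}
 \limsup_{V\to\infty}\ \sup_{t\in J}\big|\cE_V(u^V(t))-\bE(\varrho(t))\big|=\limsup_{V\to\infty}\big|\cE_V(u^V(0))-\bE(\varrho^0)\big|,\label{eq:unifen}\\
 \bE(\varrho(t))+\int_s^t\!\!\int D\dd\varrho(\tau)\dd\tau=\bE(\varrho(s))\qquad\text{for }0\le s\le t.\label{eq:balance}
\end{gather}
Conversely, if $\bE(\varrho^0)<\infty$ and $\varrho^0(\bG)<1$, then there are well-prepared data for which both \eqref{eq:unifweak} and \eqref{eq:unifen} fail on $J=[0,\infty)$.
\end{theorem}

Under detailed balance, $D$ equals the dissipation $\nabla E\cdot\mathbb K\nabla E$ of \cite{MaM20}, because $\phi(a|b)+\phi(b|a)=(a-b)(\log a-\log b)$. So \eqref{eq:balance} is the energy identity obtained there.

\begin{proof}
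Identity \eqref{eq:balance} follows by integrating \eqref{eq:diss}. For the two limits, fix a sequence $V\to\infty$ and arbitrary times $t_V\in J$. We may assume that $t_V$ is bounded or tends to $\infty$.

\step{Step 1: Deterministic data.}
Let $\cN_V\ni x^V\to c_0$. In case (ii) assume $c_0\in\bG$, and in case (iii) assume $x^V=\lfloor Vc_0\rfloor/V$. We claim that
\begin{equation}\label{eq:point}
 \E_{x^V}\big|Y(t_V)-\Phi_{t_V}(c_0)\big|+\big|\E_{x^V}E(Y(t_V))-E(\Phi_{t_V}(c_0))\big|\to0 .
\end{equation}
For bounded $t_V$ this follows from Propositions~\ref{pr:fluct} and \ref{pr:energy}.

Let $t_V\to\infty$ in case (ii), and let $\mu_V$ be the law of $Y(t_V)$. For each $T$, the Markov property and \eqref{eq:mono} give
\[
 \limsup\bE(\mu_V)\le\lim\E_{x^V}E(Y(T))=E(\Phi_T(c_0)).
\]
Since $c_0\in\bG$, it follows that $\limsup\bE(\mu_V)\le E(\mm(c_0))$. So $(\mu_V)$ is tight. As $\mu_V$ is supported in $\bI(x^V)$, every limit point is supported in $\bI(c_0)$, and by lower semicontinuity its energy is at most $E(\mm(c_0))$. Therefore $\mu_V\weaks\delta_{\mm(c_0)}$ and $\bE(\mu_V)\to E(\mm(c_0))$. With \eqref{eq:mom} we obtain \eqref{eq:point}.

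In case (iii), $x^V$ is supported in $A(c_0)$, so the chain only uses the subnetwork of Section~\ref{su:CB}. For that subnetwork $c_0\in\bC^+\subset\bG$, and the previous argument applies.

\step{Step 2: Weak convergence.}
The measure $\iota_Vu^V(t)$ is the law of $Y^V(t)+\Xi/V$, with $\Xi$ independent and uniform in $[0,1)^I$. By Skorokhod's theorem we may assume that $Y^V(0)\to c_0$ almost surely, where $c_0$ is now random with law $\varrho^0$. In case (iii) we take $Y^V(0)=\lfloor Vc_0\rfloor/V$. Since each orbit is bounded, \eqref{eq:point} and dominated convergence give \eqref{eq:unifweak}.

\step{Step 3: Energies.}
Let $\Delta$ be the right-hand side of \eqref{eq:unifen}. As $0\in J$, only the inequality ``$\le$'' needs a proof, and we may assume $\Delta<\infty$. By Lemma~\ref{le:poisson}(a) and \eqref{eq:mom}, $\E E(Y^V(0))$ and $\sup_t\E|Y^V(t)|$ are bounded for large $V$. By Lemma~\ref{le:poisson}(b) we may therefore replace $\cE_V(u^V(t))$ by $\E E(Y^V(t))$, uniformly in $t$. Consider the random variables
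\begin{align*}
 A_V&:=\big|\E_{Y^V(0)}E(Y(t_V))-E(\Phi_{t_V}(c_0))\big|,\\
 B_V&:=E(Y^V(0))+C\eps_V\big(1+E(Y^V(0))\big)+E(c_0).
\end{align*}
By \eqref{eq:mono} we have $A_V\le B_V$. Almost surely, $A_V\to0$ and $B_V\to2E(c_0)$. Fatou's lemma for $B_V-A_V$ gives
\[
 \limsup\E A_V\le\limsup\E B_V-2\bE(\varrho^0)\le\Delta ,
\]
which proves \eqref{eq:unifen}.

\step{Step 4: Necessity.}
For $a\in(0,1]$ let $\varrho_a$ solve \eqref{Lio} with $\varrho^0$ translated by $a\one$ as initial datum. Let $f=E$ or $f=\arctan E$. By Theorem~\ref{th:GAC}, and since $\mm(c)+a\one\in\bI(c+a\one)$,
\[
 \lim_{t\to\infty}\int f\dd\varrho_a(t)=\int f(\mm(c+a\one))\dd\varrho^0(c)\le\int f(\mm(c)+a\one)\dd\varrho^0(c).
\]
As $a\to0$, the last integral tends to $\int f\circ\mm\dd\varrho^0$. This number is strictly smaller than $\inf_t\int f\dd\varrho(t)$, because $\varrho^0(\bG)<1$. So there are $\eta>0$ and, for all small $a$, times $t_a$ with
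\[
 \int f\dd\varrho_a(t_a)\le\int f\dd\varrho(t_a)-\eta\qquad\text{for both choices of }f .
\]
By Lemma~\ref{le:poisson}(b) and dominated convergence, the data $\varkappa_V\varrho_a(0)$ are well-prepared for $\varrho_a(0)$. Hence case (i) applies to them on $[0,t_a]$. Finally, $\varrho_a(0)\to\varrho^0$ weakly and in energy as $a\to0$. Letting $a=a(V)$ tend to $0$ slowly enough gives the required data.
\end{proof}

For the quantitative result, let $W_p$ be the Wasserstein distance, and let $\cT$ be the optimal transport cost for the cost function $\omega(|x-c|)$, where $\omega(s):=s(1+|\log s|)$. The function $\omega$ is increasing and satisfies $\omega(s+s')\le4\omega(s)+4\omega(s')$. Up to a constant, it is a modulus of continuity for $E$ on bounded sets.

\begin{theorem}[Optimal rates]\label{th:rate}
Let $K\subset\bC$ be compact, and let either $J=[0,T]$, or $J=[0,\infty)$ and $K\subset\bC^+$. Let $1\le p<\infty$. There is $C$ such that for all $V\ge2$, all solutions $u$ of \eqref{CME}, all $\varrho^0\in\PM(K)$, and all $t\in J$,
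\begin{align}
 W_p\big(\iota_Vu(t),\varrho(t)\big)&\le C\Big(W_p\big(\iota_Vu(0),\varrho^0\big)+V^{-1/2}\Big),\label{eq:rateW}\\
 \big|\cE_V(u(t))-\bE(\varrho(t))\big|&\le C\Big(\cT\big(\iota_Vu(0),\varrho^0\big)+V^{-1}\log V\Big).\label{eq:rateE}
\end{align}
\end{theorem}

\begin{proof}
Take any coupling $(Y',c_0)$ of $\iota_Vu(0)$ and $\varrho^0$, and start the chain at $Y(0)=\lfloor VY'\rfloor/V$. Then $VY(0)$ has law $u(0)$, and $|Y(0)-Y'|\le\sqrt I/V$. Applying \eqref{eq:strong} conditionally on $c_0$ and optimizing over the coupling gives \eqref{eq:rateW}.

For $x\in\cN_V$ and $c\in K$ we have
\[
 \big|\E_xE(Y(t))-E(\Phi_t(c))\big|\le C\big(\eps_V+\omega(|x-c|)\big).
\]
For $|x-c|\le\delta_0$ this follows from Proposition~\ref{pr:energy} for $(K',J)$ and Lemma~\ref{le:flow}(d). Otherwise, by \eqref{eq:mono}, both terms on the left are at most $C(1+E(x))\le C\omega(|x-c|)$. Next, Lemma~\ref{le:poisson}(b) and \eqref{eq:mom} give
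\[
 |\cE_V(u(t))-\E E(Y(t))|\le C\eps_V\big(1+\E|Y(0)-c_0|\big).
\]
We integrate the first bound over the coupling and add the second. Since $s\le\omega(s)$ and $\omega(\sqrt I/V)\le C\eps_V$, this yields \eqref{eq:rateE}.
\end{proof}

For $u(0)=\varkappa_V\varrho^0$ the right-hand sides are $O(V^{-1/2})$ and $O(\eps_V)$. By passing to the subnetwork, the same rates hold on $[0,\infty)$ for $\varrho^0=\delta_{c_0}$ and $u(0)=\varkappa_V\varrho^0$ at \emph{every} $c_0\in\bC$, with a constant depending on $c_0$.

\section{Approximation by Poisson mixtures}

\subsection{Stability in relative entropy}

We begin with a form of Yau's inequality \cite{Yau91}. Proving it by time reversal avoids differentiating an entropy on the infinite state space.

\begin{lemma}[Relative entropy inequality]\label{le:yau}
Let $m$ be complex balanced, $w:=\Pi^V_m$, and $H(u(0)|w)<\infty$. Let $\psi_s:\cN\to\mathbb R$ be $\mathrm C^1$ in $s\in[0,t]$ and supported in a fixed finite set. Then
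\[
 H(u(t)|w)-\langle u(t),\psi_t\rangle\le H(u(0)|w)-\langle u(0),\psi_0\rangle+\int_0^t\langle u(s),\cR_s\rangle\dd s,
\]
where
\[
 \cR_s(n):=V\sum_rb_r(m)\frac{n^{\underline{\beta^r}}}{(Vm)^{\beta^r}}\Big(\ee^{\psi_s(n-\gamma^r)-\psi_s(n)}-1\Big)-\partial_s\psi_s(n).
\]
\end{lemma}

\begin{proof}
Let $\Pb$ and $\mathbb W$ be the laws of the path on $[0,t]$ with initial distributions $u(0)$ and $w$. Then $H(\Pb|\mathbb W)=H(u(0)|w)$. Under $\mathbb W$, the time-reversed path is a non-explosive Markov chain (apply \cite[Thm.~3.7.1]{Nor97} on each communicating class). By the identity preceding \eqref{eq:BPi}, it jumps from $n$ to $n-\gamma^r$ with rate $Vb_r(m)\,n^{\underline{\beta^r}}/(Vm)^{\beta^r}$. Its exponential martingale shows that
\[
 M:=\exp\Big(\psi_0(N(0))-\psi_t(N(t))-\int_0^t\cR_s(N(s))\dd s\Big)
\]
has conditional expectation $1$ given $N(t)$ under $\mathbb W$. Note that $\log M$ is bounded. For bounded $g$, the variational formula for $H$ with the test function $g(N(t))+\log M$ gives
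\[
 H(u(0)|w)\ge\langle u(t),g\rangle-\log\langle w,\ee^g\rangle+\E\log M .
\]
Taking the supremum over $g$ proves the claim.
\end{proof}

\begin{theorem}[Entropic stability]\label{th:entropy}
For every compact $K\subset\bC^\circ$ there is $C$ such that for all $V\ge2$, all solutions $u$ of \eqref{CME}, and all $\varrho^0\in\PM(K)$,
\begin{equation}\label{eq:entropy}
 \sup_{t\ge0}H\big(u(t)\big|\Pi^V_{\varrho(t)}\big)\le C\Big(1+H\big(u(0)\big|\Pi^V_{\varrho^0}\big)\Big).
\end{equation}
If $u(0)=\Pi^V_{c_0}$ with $c_0\in K$, then also $\sup_{t\ge0}|\cE_V(u(t))-E(\Phi_t(c_0))|\le C/V$.
\end{theorem}

\begin{proof}
In Steps 1--3 let $\varrho^0=\delta_{c_0}$, and assume that the right-hand side of \eqref{eq:entropy} is finite. We use Lemma~\ref{le:flow} with $J=[0,\infty)$. Thus $m=\mm(c_0)$ and $c=c(t)$ lie in $K_1$, and $|c-m|+|\dot c|\le C\ee^{-\lambda t}$.

\step{Step 1: A truncated relative entropy.}
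We have $\Pi^V_{c(t)}(n)=\Pi^V_m(n)\,\ee^{V\ell_t(n/V)}$ with the affine function
\[
 \ell_t(x):=x\cdot\log(c(t)/m)-\one\cdot(c(t)-m).
\]
As $E(\cdot|c)$ is superlinear, there is $L$, depending only on $K_1$, such that
\begin{equation}\label{eq:L}
 E(x|c(t))\ge1+4|\ell_t(x)|\qquad\text{for }x\in\bC,\ |x|\ge L .
\end{equation}
Fix $\chi\in\mathrm C_{\mathrm c}^\infty(\mathbb R^I;[0,1])$ with $\chi(x)=1$ for $|x|\le L+\max_r|\gamma^r|$. Set $\psi_t(n):=V(\chi\ell_t)(n/V)$ and
\[
 h(t):=H(u(t)|\Pi^V_{c(t)})+I\log3,\qquad \tilde h(t):=H(u(t)|\Pi^V_m)-\langle u(t),\psi_t\rangle+I\log3 .
\]
Since $\ell_0$ is affine and $\E|Y(0)|<\infty$, the entropy $H(u(0)|\Pi^V_m)$ is finite. It bounds $H(u(t)|\Pi^V_m)$, so $\tilde h$ and $h$ are finite and $\tilde h$ is bounded in $t$. Moreover $\tilde h-h=V\E[((1-\chi)\ell_t)(Y)]$. By \eqref{eq:L} and Lemma~\ref{le:poisson}(a),
\begin{equation}\label{eq:equiv}
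 |\tilde h-h|\le\tfrac14V\,\E E(Y|c)\le\tfrac12h .
\end{equation}

\step{Step 2: The error term.}
With $x=n/V$ we claim that
\begin{equation}\label{eq:error}
 \cR_t(n)\le C\ee^{-\lambda t}\big(1+VE(x|c(t))\big).
\end{equation}
The function $\cR_t$ vanishes for $x$ outside a fixed ball. On bounded sets, $|\ell_t|+|\nabla\ell_t|+|\partial_t\ell_t|\le C\ee^{-\lambda t}$. Hence $|\cR_t|\le CV\ee^{-\lambda t}$, and \eqref{eq:L} gives \eqref{eq:error} for $|x|\ge L$.

For $|x|<L$ we have $\ee^{\psi_t(n-\gamma^r)-\psi_t(n)}=(m/c)^{\gamma^r}=1+O(\ee^{-\lambda t})$ and $n^{\underline y}/V^{|y|_1}=x^y+O(1/V)$. Thus $\cR_t(n)=Vf(x)+O(\ee^{-\lambda t})$ with
\[
 f(x):=\sum_rb_r(m)(x/m)^{\beta^r}\big((m/c)^{\gamma^r}-1\big)-\sum_iF_i(c)\Big(\frac{x_i}{c_i}-1\Big).
\]
Put $a(y):=(c/m)^y$, so that $F_i(c)=\sum_rb_r(m)a(\alpha^r)\gamma^r_i$. Applying \eqref{CB} at $m$ to $a(y)$ and to $y_ia(y)$, we find
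\begin{align*}
 f(c)&=\sum_rb_r(m)\big(a(\alpha^r)-a(\beta^r)\big)=0,\\
 c_i\,\partial_if(c)&=\sum_rb_r(m)\big(\alpha^r_ia(\alpha^r)-\beta^r_ia(\beta^r)\big)=0 .
\end{align*}
Moreover $|\rD^2f|\le C\ee^{-\lambda t}$ on bounded sets. Therefore $|f(x)|\le C\ee^{-\lambda t}|x-c|^2$, and \eqref{eq:error} follows from \eqref{eq:Ebounds}.

\step{Step 3: Gronwall's lemma.}
Lemma~\ref{le:yau}, \eqref{eq:equiv}, \eqref{eq:error}, and $h\ge1$ give
\[
 h(t)\le2\tilde h(t)\le3h(0)+C\int_0^t\ee^{-\lambda s}h(s)\dd s .
\]
Hence $h(t)\le3\ee^{C/\lambda}h(0)$, which is \eqref{eq:entropy} for $\varrho^0=\delta_{c_0}$.

\step{Step 4: Mixtures.}
For general $\varrho^0$ put $g:=u(0)/\Pi^V_{\varrho^0}$, $\theta(c):=\langle\Pi^V_c,g\rangle$, and $u_c(0):=g\,\Pi^V_c/\theta(c)$. Then $\theta\varrho^0$ is a probability measure and $u(0)=\int u_c(0)\,\theta(c)\dd\varrho^0(c)$. The chain rule for relative entropy gives
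\[
 H\big(u(0)\big|\Pi^V_{\varrho^0}\big)=H(\theta\varrho^0|\varrho^0)+\int H\big(u_c(0)\big|\Pi^V_c\big)\,\theta(c)\dd\varrho^0(c).
\]
Let $u_c(t)$ solve \eqref{CME}. The measures $\theta(c)\varrho^0(\mathrm dc)\,u_c(t)$ and $\varrho^0(\mathrm dc)\,\Pi^V_{\Phi_t(c)}$ on $K\times\cN$ have second marginals $u(t)$ and $\Pi^V_{\varrho(t)}$. Relative entropy decreases under passage to marginals, so
\[
 H\big(u(t)\big|\Pi^V_{\varrho(t)}\big)\le H(\theta\varrho^0|\varrho^0)+\int H\big(u_c(t)\big|\Pi^V_{\Phi_t(c)}\big)\,\theta(c)\dd\varrho^0(c).
\]
Step 3 now yields \eqref{eq:entropy}.

\step{Step 5: Poisson data.}
By \eqref{eq:three} and \eqref{eq:stirling},
\[
 \cE_V(u(t))-E(c(t))=V^{-1}H\big(u(t)\big|\Pi^V_{c(t)}\big)+\nabla E(c(t))\cdot\E Z(t).
\]
For $u(0)=\Pi^V_{c_0}$ we have $\E Z(0)=0$ and $\|Z(0)\|_p\le CV^{-1/2}$. So both terms are $O(1/V)$, by \eqref{eq:entropy} and \eqref{eq:weak}.
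\end{proof}

\subsection{Convergence in total variation}

The map $\Phi_t$ is a diffeomorphism from $\bC^\circ$ onto an open subset of $\bC^\circ$. Hence, if $\varrho^0$ has a density $\rho^0$, then $\varrho(t)$ has a density $\rho(t)$. The map $\rho^0\mapsto\rho(t)$ is an $\mathrm L^1$-isometry, and $t\mapsto\rho(t)$ is continuous in $\mathrm L^1$.

\begin{theorem}[Strong convergence]\label{th:TV}
Let $\rho^0$ be any probability density on $\bC$, and let $\iota_Vu^V(0)\to\rho^0$ in $\mathrm L^1(\bC)$. Then, as $V\to\infty$,
\[
 \sup_{t\ge0}\big\|u^V(t)-\Pi^V_{\rho(t)}\big\|_{\ell^1}\to0,\qquad
 \sup_{t\le T}\big\|\iota_Vu^V(t)-\rho(t)\big\|_{\mathrm L^1}\to0\quad\text{for every }T<\infty .
\]
\end{theorem}

\begin{proof}
\step{Step 1: Reduction to smooth data.}
The map $\iota_V$ is an isometry from $\ell^1$ to $\mathrm L^1$, and $\rho\mapsto\Pi^V_\rho$ is a contraction from $\mathrm L^1$ to $\ell^1$. We have
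\[
 (\iota_V\Pi^V_\rho)(x)=\int\rho(c)\,V^I\Pi^V_c(\lfloor Vx\rfloor)\dd c .
\]
As a function of $c$, the kernel is a product of Gamma densities that concentrates at $x$. So $\iota_V\Pi^V_\rho\to\rho$ pointwise for continuous, compactly supported probability densities, and in $\mathrm L^1$ by Scheff\'e's lemma. By approximation, the $\mathrm L^1$-convergence holds uniformly on every compact set of probability densities.

Thus the second assertion follows from the first. Since all maps involved are contractions, it suffices to prove the first for $\rho^0\in\mathrm C^\infty_{\mathrm c}(\bC^\circ)$ and $u^V(0)=\Pi^V_{\rho^0}$.

\step{Step 2: The residual.}
Differentiation gives $\partial_{c_i}\Pi^V_c=V(\Pi^V_c(\cdot-e_i)-\Pi^V_c)$, where $e_i$ is the $i$-th unit vector. Hence $\Pi^V_c(\cdot-y)=(1+V^{-1}\partial_c)^y\,\Pi^V_c$, and \eqref{eq:BPi} becomes
\[
 \cB_V\Pi^V_c=F(c)\cdot\nabla_c\Pi^V_c+\sum_{2\le|a|_1\le\nu}V^{1-|a|_1}d_a(c)\,\partial^a_c\Pi^V_c,
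\]
where $d_a(c):=\sum_rb_r(c)\big[\binom{\beta^r}a-\binom{\alpha^r}a\big]$. So $v(t):=\Pi^V_{\rho(t)}$ satisfies $\dot v=\cB_Vv-\mathsf r_V$ with
\[
 \mathsf r_V(t):=\sum_{2\le|a|_1\le\nu}V^{1-|a|_1}\int d_a(c)\,\partial_c^a\Pi^V_c\;\rho(t,c)\dd c .
\]
All moments of $v(t)$ are finite, so $v(t)$ lies in the domain of the generator. Duhamel's formula gives
\[
 \sup_{t\ge0}\|u^V(t)-v(t)\|_{\ell^1}\le\int_0^\infty\|\mathsf r_V(t)\|_{\ell^1}\dd t .
\]

\step{Step 3: Two bounds for the residual.}
Integrating by parts in $c$ shows that $\|\mathsf r_V(t)\|_{\ell^1}\le C_t/V$, where $C_t$ depends on $\rho(t)$.

For the second bound, note that $\rho(t)$ is supported in a fixed compact set $K_1\subset\bC^\circ$ by Lemma~\ref{le:flow}(a). The formula
\[
 \partial_{c_i}\partial_{c_j}\Pi^V_c(n)=\Big[\Big(\frac{n_i}{c_i}-V\Big)\Big(\frac{n_j}{c_j}-V\Big)-\delta_{ij}\frac{n_i}{c_i^2}\Big]\Pi^V_c(n)
\]
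shows that second derivatives have $\ell^1$-norm at most $CV$ on $K_1$. Each further derivative costs at most a factor $2V$. Thus $V^{1-|a|_1}\|\partial^a_c\Pi^V_c\|_{\ell^1}\le C$ for $2\le|a|_1\le\nu$. By \eqref{CB}, $d_a$ vanishes at every complex-balanced point, so $|d_a(\Phi_t(c_0))|\le C\ee^{-\lambda t}$ for $c_0$ in the support of $\rho^0$. Therefore $\|\mathsf r_V(t)\|_{\ell^1}\le C\ee^{-\lambda t}$, and dominated convergence completes the proof.
\end{proof}

\section{Sharpness of the results}\label{s:sharp}

\begin{example}[The rates are optimal for every network]
Let $\varrho^0=\delta_{c_*}$ and $u(0)=\varkappa_V\varrho^0$, so that the initial error in \eqref{eq:rateW} is $O(1/V)$. For $t>0$, the variable $\sqrt V(Y(t)-c_*)$ converges in law to a nonzero Gaussian vector \cite{Kur71}. Hence $\liminf\sqrt V\,W_1(\iota_Vu(t),\varrho(t))>0$.

Next let $\rho^0\in\mathrm C^\infty_{\mathrm c}(\bC^\circ)$ and $u(0)=\varkappa_V\varrho^0$. For each fixed $t\ge0$ we claim that
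\begin{equation}\label{eq:sharp}
 \cE_V(u(t))-\bE(\varrho(t))=-\Big(\frac I2+o(1)\Big)\frac{\log V}V .
\end{equation}
Indeed, \eqref{eq:Ebounds}, \eqref{eq:three}, and Proposition~\ref{pr:fluct}, applied conditionally on $c_0$, give $\E E(Y(t))=\bE(\varrho(t))+O(1/V)$. With probability tending to one, $Y(t)$ lies in a fixed compact subset of $\bC^\circ$. So \eqref{eq:stirling} and Jensen's inequality give $\E\sigma(N(t))=(\frac I2+o(1))\log V$.

By Theorem~\ref{th:TV}, the $u(t)$-mass of $\{n:u_n(t)>V^{-I}\log V\}$ tends to zero. Together with the upper bound from the proof of Lemma~\ref{le:poisson}, this yields $\mathsf S(u(t))=(I+o(1))\log V$. Now \eqref{eq:sharp} follows from \eqref{eq:split}. Replacing $\varrho^0$ by $\iota_Vu(0)$ changes $\bE(\varrho(t))$ only by $O(1/V)$ and makes the transport cost in \eqref{eq:rateE} vanish. So the term $V^{-1}\log V$ cannot be improved.
\end{example}

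\begin{example}[No rate on compact subsets of $\bG$]
For $X_1+X_2\rightleftharpoons2X_1$ with unit rates we have $\bC^+=\{c_1>0\}$ and $\bG=\bC^+\cup\{0\}$. Let $g$ be continuous and strictly increasing with $g(0)=0$. Then $K=\{(g(a),a):0\le a\le1\}$ is a compact subset of $\bG$. For large $V$ define $a_V$ by $g(a_V)=1/(2V)$, and take $\varrho^0=\delta_{(g(a_V),a_V)}$ and $u(0)=\varkappa_V\varrho^0$.

The chain starts with $N_1=0$ and never moves, whereas $\lim_{t\to\infty}c_1(t)\ge a_V/2$. So the initial error is $O(1/V)$, but $\sup_tW_1(\iota_Vu(t),\varrho(t))\ge a_V/2-1/V$. For suitable $g$ this decays as slowly as we like. Thus $\bC^+$ cannot be replaced by $\bG$ in Theorem~\ref{th:rate}.
\end{example}

\begin{example}[Limits of the Poisson approximation]
Consider $X_1\rightleftharpoons2X_2$ and $u(0)=\Pi^V_{c_0}$, where $c_0\in\bC^\circ$ is not an equilibrium. The conserved quantity $2N_1+N_2$ has the same mean under $u(t)$ and $\Pi^V_{c(t)}$, and it is asymptotically Gaussian under both. Its variances are $V(4c_1(0)+c_2(0))$ and $V(4c_1(t)+c_2(t))$, which differ for $t>0$. Hence $\|u(t)-\Pi^V_{c(t)}\|_{\ell^1}$ stays away from zero. By Pinsker's inequality, the constant $1$ in \eqref{eq:entropy} cannot be replaced by $o(1)$. The example also shows that the first conclusion of Theorem~\ref{th:TV} can fail for Poisson data when $\varrho^0$ has no density.

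For $X_1\rightleftharpoons X_2+X_3$ and $u(0)=\Pi^V_{c_0}$ with $c_0=(1,0,0)\in\bC^+$, we have $N_2=N_3$ at all times. For fixed $t>0$ this gives
\[
 H(u(t)|\Pi^V_{c(t)})\ge-\log\Pi^V_{c(t)}(\{n_2=n_3\})\ge\tfrac12\log V-C_t .
\]
So $\bC^\circ$ cannot be replaced by $\bC^+$ in Theorem~\ref{th:entropy}.
\end{example}

\begin{example}[Reversibility does not suffice]
Schl\"ogl's network $\emptyset\rightleftharpoons X$, $2X\rightleftharpoons3X$ with rate constants $6,11,6,1$ has the rate equation $\dot c=-(c-1)(c-2)(c-3)$. For each $V$ the associated birth-death chain is irreducible and positive recurrent, so its limit law as $t\to\infty$ does not depend on the initial state. On the other hand, $\delta_1$ and $\delta_3$ are both stationary for \eqref{Lio}. Hence \eqref{eq:unifweak} fails on $[0,\infty)$ for at least one of them.
\end{example}

We leave open whether, for weakly reversible networks without complex balance, $\cE_V(u^V(t))$ still converges on bounded time intervals. In that case $\Pi^V_{c_*}$ is only a reference measure and not a steady state. Non-explosion and positive recurrence of such networks were recently established in \cite{CaC26}, but our argument would require a volume-uniform substitute for Lemma~\ref{le:apriori}.

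\end{document}
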